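\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cR{{\mathcal R}}
\newcommand\sK{{\mathscr K}}
\newcommand\ft{{\mathfrak t}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\bla{\bm{\lambda}}
\newcommand\bmu{\bm{\mu}}
\newcommand\tp{^{\mathrm t}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
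\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Energy-dependent equations with measure coefficients]{Reconstruction of energy-dependent Sturm--Liouville equations with measure coefficients from two spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34A55, Secondary 34B07, 34L40, 43A10, 47B35}
\keywords{Inverse spectral problem, energy-dependent potentials, measure coefficients, Wiener's lemma}

\begin{abstract}
We consider hyperbolic energy-dependent Sturm--Liouville equations whose coefficients are measures from a solid convolution algebra $X$. We prove that their two spectra are completely described by uniform interlacing and by asymptotics with remainders in the Fourier image of $X$ if and only if Wiener's lemma holds in $X$. This contains the known theorem for square integrable potentials and covers summable potentials, infinitely many point interactions, and classes of singular continuous measures. For the algebra of all finite measures uniqueness persists, but the description fails. The proof gives a reconstruction algorithm.
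\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
 -y''+qy+2\la py=\la^2y
\end{equation}
on $(0,1)$, with real $p$ and $q=r'$, under the Dirichlet conditions $y(0)=y(1)=0$ and under the mixed conditions $y(0)=(y'-ry)(1)=0$. We ask for which classes of coefficients the two spectra admit an explicit description. Equations of this form come from the Klein--Gordon equation, and singular coefficients model point interactions and layered media.

The inverse problem for \eqref{eq:main} with regular coefficients goes back to M.~Gasymov and G.~Guseinov \cite{GG}. For $p,r\in L_2(0,1)$ and hyperbolic pencils, it was solved by R.~Hryniv and N.~Pronska \cite{HP} for one spectrum with norming constants, and by N.~Pronska \cite{P} for two spectra. The main theorem of \cite{P} gives a bijection between such $(p,r)$ and almost interlacing sequences
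\begin{equation}\label{eq:old}
 \la_n=\pi n+h+\tilde\la_n,\qquad \mu_n=\pi(n-\tfrac12)+h+\tilde\mu_n
\end{equation}
with $\ell_2$-remainders. An extension to $L_s$-potentials is indicated there as well; the corresponding theory for Dirac operators is in \cite{AHM}.

Further papers treat complex coefficients and multiple eigenvalues, with $p$ at least square integrable \cite{BY,BG,Ku}, or uniqueness and reconstruction in the presence of finitely many $\delta$-interactions \cite{Ma}. For $p=0$, equations with discontinuous impedance were studied in \cite{An,Gi}. J.~Eckhardt and A.~Kostenko \cite{EK} put a far larger class of pencils in bijection with Herglotz functions, but their theorem does not tell which spectra correspond to coefficients of a given regularity.

A single point mass already destroys \eqref{eq:old}: for $p=c\delta_{1/2}$ and $q=0$ the Dirichlet eigenvalues are $\pi n+(1-(-1)^n)\arctan c$. The remainders here are the Fourier coefficients of a measure. One may therefore expect that coefficients from a class $X$ of measures correspond exactly to remainders from the Fourier image of $X$. We show that, for solid convolution algebras $X$, this is true precisely when Wiener's lemma holds in $X$. No smallness is assumed. By the Wiener--Pitt phenomenon \cite{WP}, the expectation is false for the class of all finite measures.

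We reduce the pencil to a canonical system, in the spirit of \cite{EK}, and recover that system by a measure version of M.~Krein's continuous analogue of orthogonal polynomials (see \cite{De}). The central step is an analogue of Baxter's theorem \cite{Ba}, which requires estimates of truncated convolution operators in total variation. For discrete and absolutely continuous kernels, estimates of this kind belong to the theory of convolution-dominated operators \cite{Kur,FL}. We obtain them for arbitrary measures from the following fact: convolution by a measure acts on a suitable weighted $L_2$-space with norm arbitrarily close to its spectral radius in the measure algebra.

Section~\ref{sec:pre} contains the definitions and the main results. In Section~\ref{sec:can} we pass to canonical systems and prove uniqueness. Sections~\ref{sec:asy} and~\ref{sec:conv} deal with eigenvalue asymptotics and truncated convolutions. The proofs are completed in Section~\ref{sec:rec}, and Section~\ref{sec:alg} gives the algorithm.

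\emph{Notations.} We write $M(\bT)$ and $M(\bR)$ for the convolution algebras of finite complex measures on $\bT=\bR/\bZ$ and $\bR$, with the total variation norm $\|\cdot\|$. We put $\tilde\nu(B)=\overline{\nu(-B)}$, $\spr\nu=\lim\|\nu^{*m}\|^{1/m}$, and
\[
 \hat\alpha(n)=\int_\bT e^{2\pi int}\,d\alpha(t),\qquad \cF\nu(\zeta)=\int_\bR e^{2i\zeta t}\,d\nu(t).
\]
The image of $\nu\in M(\bR)$ on $\bT$ is $\per\nu$; its Fourier coefficients are $\cF\nu(\pi n)$. In estimates, $c$ and $K$ are positive constants, and $f\asymp g$ means $cg\le f\le Kg$.

\section{Preliminaries and main results}\label{sec:pre}

Hyperbolicity means that the quadratic form of the mixed problem is positive at some real $\la=\mu_*$. Equation \eqref{eq:main} then has a positive solution $z$ at $\la=\mu_*$. We use $z$ in place of $q$, since the resulting form makes sense for measures.

\begin{definition}
Let $\mu_*\in\bR$, let $p$ be a finite real measure on $(0,1]$, and let $z$ be a left-continuous function of bounded variation on $(0,1]$ with $\inf z>0$ and $z(1)=1$. The (hyperbolic) \emph{pencil} given by $(\mu_*,p,z)$ is the family of forms
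\[
 \ft_\la[y]=\int_0^1z^2|w'|^2dx+2(\la-\mu_*)\int_{(0,1]}|y|^2dp-(\la^2-\mu_*^2)\int_0^1|y|^2dx
\]
on the functions $y=zw$ with $w\in W_2^1(0,1)$ and $w(0)=0$. Its \emph{mixed spectrum} $\bmu$ consists of those $\la\in\bC$ for which the associated sesquilinear form has a nontrivial kernel. The \emph{Dirichlet spectrum} $\bla$ is defined likewise after restriction to $w(1)=0$.
\end{definition}

Suppose that $z$ is absolutely continuous, $v=z'/z\in L_2(0,1)$, and $p\{1\}=0$. Then $z^2|w'|^2=|y'-vy|^2$, and we get the two problems for \eqref{eq:main} with
\begin{equation}\label{eq:r}
 r(x)=v(x)-\int_x^1(v^2+\mu_*^2)\,dt+2\mu_*\,p\bigl((x,1)\bigr).
\end{equation}
Every hyperbolic pencil with $p,r\in L_2(0,1)$ arises in this way \cite[Section~3]{P}. In general, jumps of $z$ and atoms of $p$ are point interactions, and an atom of $p$ at $1$ makes the mixed boundary condition linear in $\la$.

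\begin{definition}
A subalgebra $X\subset M(\bT)$ is \emph{admissible} if it contains $\delta_0$ and Lebesgue measure, is a unital Banach algebra under a norm $\|\cdot\|_X\ge\|\cdot\|$, has $\alpha\mapsto\tilde\alpha$ as an isometric involution, and is \emph{solid}: if $\alpha\in X$ and $|\beta|\le|\alpha|$, then $\beta\in X$ and $\|\beta\|_X\le\|\alpha\|_X$.

It has the \emph{Wiener property} if every $\alpha\in X$ with $\inf_n|\hat\alpha(n)|>0$ is invertible in $X$.
\end{definition}

The Wiener property says that the spectrum of each $\alpha\in X$ is the closure of $\hat\alpha(\bZ)$. We denote by $\widehat X$ the algebra of sequences $\hat\alpha$, $\alpha\in X$, with the norm of $X$. Let $X_\bR$ consist of all $\nu\in M(\bR)$ with
\[
 \sum_{j\in\bZ}\bigl\|\per(\nu|_{[j,j+1)})\bigr\|_X<\infty .
\]
This norm is submultiplicative up to a factor $2$, so $X_\bR$ is a solid Banach algebra, closed under the involution. A compactly supported $\nu$ lies in $X_\bR$ if and only if $\per|\nu|\in X$. A pencil is \emph{of class $X$} if $p$ and the measure $dz$ on $(0,1)$ lie in $X_\bR$.

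\begin{definition}
Let $SD(X)$ be the set of pairs of increasing real sequences $\bla=(\la_n)_{n\in\bZ\setminus\{0\}}$ and $\bmu=(\mu_n)_{n\in\bZ}$ with the following properties:
\begin{itemize}
\item[(i)] \emph{asymptotics:} for some $\alpha,\beta\in X$,
\[
 \la_n=\pi n+\hat\alpha(n),\qquad \mu_n=\pi(n-\tfrac12)+\hat\beta(n);
\]
\item[(ii)] \emph{uniform almost interlacing:} $\mu_0<\mu_1$ and
\[
 \inf_{n\ne0}\ \min\{\la_n-\mu_n,\ \mu_{n+1}-\la_n\}>0 .
\]
\end{itemize}
\end{definition}

The enumeration is intrinsic, because $(\mu_0,\mu_1)$ is the only gap of $\bmu$ free of points of $\bla$.

\begin{theorem}\label{thm:main}
For an admissible algebra $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ has the Wiener property;
\item[(b)] every element of $SD(X)$ is the pair of spectra of a pencil of class $X$;
\item[(c)] the map sending a pencil to $(\bla,\bmu)$ is a bijection from the pencils of class $X$ onto $SD(X)$.
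\end{itemize}
If these conditions hold, then $2p\{1\}=\tan(\beta\{0\}-\alpha\{0\})$.
\end{theorem}

\begin{theorem}\label{thm:all}
Every pencil is uniquely determined by its two spectra. However, some elements of $SD(M(\bT))$ are not the spectra of any pencil.
\end{theorem}

To give examples, let $\ell_1(G)$ be the algebra of discrete measures on a subgroup $G\subset\bT$, and put
\[
 \cR=\bigl\{\alpha\in M(\bT) : \operatorname{dist}(|\alpha|^{*m},L_1)^{1/m}\to0\bigr\}.
\]
The distance here is the mass of the singular part, so $\cR$ is solid. It is a closed ideal, since the quasinilpotent elements of $M(\bT)/L_1$ form one. It contains $L_1$ and also singular continuous measures, such as the positive ones whose convolution square is absolutely continuous.

\begin{corollary}\label{cor}
Statement \textup{(c)} holds for $X=\ell_1(G)\oplus Z$, where $G$ is any subgroup of $\bT$, and $Z=L_s(\bT)$ with $1\le s<\infty$, or $Z=\cR$.
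\end{corollary}

\begin{proof}
With the sum norm, $X$ is admissible, and the Fourier coefficients of elements of $Z$ tend to zero. Let $\chi$ be a character of $X$. If $\chi(e^{-2\pi int}dt)\neq0$ for some $n$, then $\chi(\alpha)=\hat\alpha(n)$. Otherwise $\chi$ vanishes on the closure of the trigonometric polynomials, hence on $Z$. Then $\chi(\alpha)=\chi(\alpha_d)$, where $\alpha_d$ is the discrete part. By Kronecker's theorem this is a limit of values $\hat\alpha_d(n)$ with $|n|\to\infty$. In both cases $\chi(\alpha)$ lies in the closure of $\hat\alpha(\bZ)$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
For $X=\bC\delta_0\oplus L_2$ and $\alpha\{0\}=\beta\{0\}=h$, condition (i) is \eqref{eq:old}, uniformity in (ii) is automatic, and $p\{1\}=0$. In view of \eqref{eq:r}, we recover the bijection of \cite{P}.
\end{remark}

We shall also need the Wiener property on the line.

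\begin{lemma}\label{lem:line}
If $X$ has the Wiener property, then the spectrum of $\nu\in X_\bR$ is the closure of $\cF\nu(\bR)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $X_\bR$. The measures $\delta_j$, $j\in\bZ$, have bounded norms, so $\chi(\delta_1)=e^{2i\zeta}$ with $\zeta$ real. The character $\nu\mapsto\chi(e^{-2i\zeta t}\nu)$ equals $1$ at $\delta_1$. It therefore depends only on $\per\nu$ and defines a character of $X$. Thus $\chi(\nu)$ lies in the spectrum of $\per(e^{2i\zeta t}\nu)$, which is the closure of $\{\cF\nu(\zeta+\pi n)\}_{n\in\bZ}$. The reverse inclusion is obvious.
\end{proof}

\section{Reduction to a canonical system}\label{sec:can}

In this section $X$ is any admissible algebra. Given a pencil, put $\zeta=\la-\mu_*$,
\begin{gather}
 a=z^2,\qquad b(x)=-2\int_{(x,1]}a\,(dp-\mu_*dt),\label{eq:ab}\\
 H=\frac1a\begin{pmatrix}a^2+b^2&b\\ b&1\end{pmatrix},\qquad
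 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\label{eq:H}
\end{gather}
A \emph{Hamiltonian of class $X$} is a real positive definite matrix function $H$ of bounded variation on $(0,1)$ such that $\det H=1$ and the entries of $dH$ lie in $X_\bR$. Hamiltonians equal a.e.\ are identified. We call $H$ \emph{normalized} if $H_{22}(1-)=1$.

For a Lipschitz map $f$ one has $|d(f\circ g)|\le K|dg|$. By solidity, for fixed $\mu_*$ the formulas above give a bijection between triples $(\mu_*,p,z)$ of class $X$ and normalized Hamiltonians of class $X$.

Let $U(x,\zeta)$ be the fundamental matrix of
\begin{equation}\label{eq:can}
 u'=\zeta JHu,
\end{equation}
with $U(0,\zeta)=I$. Then $\det U=1$. Write
\[
 U(1,\zeta)=\begin{pmatrix}D(\zeta)&S(\zeta)\\ B(\zeta)&C(\zeta)\end{pmatrix},
\]
and let $u$ and $\psi$ be the solutions with $u(0)=(0,1)\tp$ and $\psi(1)=(1,0)\tp$.

By Fubini's theorem,
\begin{equation}\label{eq:form}
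 \ft_\la[zw,z\varphi]=\int_0^1(aw'-\zeta bw)\bar\varphi'\,dx-\int_0^1(\zeta bw'+\zeta^2aw)\bar\varphi\,dx .
\end{equation}
For $\zeta\ne0$, this vanishes for all $\varphi$ with $\varphi(0)=\varphi(1)=0$ exactly when $(w,(aw'-\zeta bw)/\zeta)\tp$ solves \eqref{eq:can}. The mixed condition then says that the second component vanishes at $1$. The form $\ft_{\mu_*}$ is positive, $S(0)=0$, and $C(0)=1$. Hence \emph{the zero set of $C$ is $\bmu-\mu_*$, and that of $S$ is $(\bla-\mu_*)\cup\{0\}$}.

Let $\cE(X)$ be the set of functions $e^{-i\zeta}\cF\nu(\zeta)$ with $\nu\in X_\bR$ supported in $[0,1]$.

\begin{lemma}\label{lem:U}
For a pencil of class $X$:
\begin{itemize}
\item[(i)] $\|U(x,\zeta)U(x',\zeta)^{-1}\|\le Ke^{|x-x'|\,|\im\zeta|}$ for $x,x'\in[0,1]$;
\item[(ii)] $B,C,D,S\in\cE(X)$;
\item[(iii)] $e^{i\zeta}(S,C)\to\kappa\,(1,\,2p\{1\}-i)$ with $\kappa\ne0$ as $\im\zeta\to+\infty$, uniformly in $\re\zeta$.
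\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the right-continuous version of $a^{-1/2}\left(\begin{smallmatrix}a&0\\ b&1\end{smallmatrix}\right)$, and let $Q=dV\,V(x-)^{-1}$ on $(0,1)$. Since $V\tp V=H$ and $VJV\tp=J$, the matrix $Y=VU$ satisfies $dY=\zeta JY\,dx+Q(dx)Y(x-)$. Iteration gives
\begin{multline}\label{eq:dyson}
 V(1-)U(1,\zeta)V(0+)^{-1}\\
 =\sum_{m\ge0}\ \int\limits_{0<x_1<\dots<x_m<1}e^{\zeta J(1-x_m)}Q(dx_m)e^{\zeta J(x_m-x_{m-1})}\cdots Q(dx_1)e^{\zeta Jx_1}.
\end{multline}
The $m$-th term is bounded by $e^{|\im\zeta|}\|Q\|^m/m!$. The same expansion on subintervals, together with $\det U=1$, gives (i).

Write $e^{\zeta Jx}=e^{i\zeta x}\Pi_++e^{-i\zeta x}\Pi_-$ with $\Pi_\pm=\frac12(I\mp iJ)$. A choice of signs $\epsilon_0,\dots,\epsilon_m$ on the $m+1$ subintervals in \eqref{eq:dyson} contributes the exponential $e^{-i\zeta}e^{2i\zeta t}$, where $t$ is the total length of the subintervals marked $+$. Thus $e^{i\zeta}U(1,\zeta)=\cF\nu(\zeta)$ for a matrix measure $\nu$ on $[0,1]$. Modulo $1$ we have $t=\sum_j\frac12(\epsilon_{j-1}-\epsilon_j)x_j$. Symmetrizing in the $x_j$, we obtain
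\[
 \per|\nu|\le K\exp\bigl(\|Q\|\delta_0+|Q|+\widetilde{|Q|}\bigr),
\]
where $|Q|$ is regarded as an element of $X$ and the exponential is taken in $X$. This proves (ii).

As $\im\zeta\to+\infty$, $\cF\nu(\zeta)$ tends to $\nu\{0\}$, which comes from the terms with all signs $-$. So $V(1-)\nu\{0\}V(0+)^{-1}=\kappa_0\Pi_-$, where
\[
 \kappa_0=e^{\vartheta_c((0,1))}\prod_x(1+\vartheta\{x\}),\qquad \vartheta=\tr(\Pi_-Q),
\]
and $\vartheta_c$ is the continuous part of $\vartheta$. For $g=V(x)V(x-)^{-1}$ we have
\[
 |1+\vartheta\{x\}|^2=\tfrac14\bigl((g_{11}+g_{22})^2+(g_{12}-g_{21})^2\bigr)\ge\det g=1,
\]
so $\kappa_0\neq0$. Finally, $\Pi_-$ maps each nonzero real vector to a nonzero multiple of $(1,-i)\tp$, while $a(1-)=1$ and $b(1-)=-2p\{1\}$. This gives (iii).
\end{proof}

Differentiation in $x$ gives the standard identities
\[
 \im(S\bar C)=\im\zeta\int_0^1u^*Hu\,dx,\qquad CS'-SC'=\int_0^1u\tp Hu\,dx .
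\]
By the first, $S$ and $C$ have only real zeros. For real $\zeta$, Lemma~\ref{lem:U}(i) gives $|u(x,\zeta)|\asymp1$. Let $\phi$ be the continuous argument of $C+iS$ with $\phi(0)=0$. Then
\begin{equation}\label{eq:phase}
 S^2+C^2\asymp1\quad\text{and}\quad\phi'\asymp1\quad\text{on }\bR .
\end{equation}
The spectra therefore consist of the numbers
\begin{equation}\label{eq:eig}
 \la_n=\mu_*+\phi^{-1}(\pi n)\quad(n\ne0),\qquad \mu_n=\mu_*+\phi^{-1}(\pi n-\tfrac\pi2).
\end{equation}
They almost interlace uniformly, and $\mu_0<\mu_*<\mu_1$.

\begin{lemma}\label{lem:shift}
For every $\mu\in(\mu_0,\mu_1)$, a pencil of class $X$ is given by a triple $(\mu,p,z_1)$ of class $X$.
\end{lemma}

\begin{proof}
Let $\mu_*+\zeta\in(\mu_0,\mu_1)$. Then $\psi_1(1,\zeta)=1$ and $\psi_1(0,\zeta)=C(\zeta)>0$. Also $\psi_1(\cdot,0)\equiv1$. Since $\psi_1'=\zeta(b\psi_1+\psi_2)/a$, the function $\psi_1$ changes sign at any interior zero. By continuity in $\zeta$, it stays positive on $[0,1]$.

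Put $w_*=\psi_1(\cdot,\mu-\mu_*)$, and let $f\in W_2^1(0,1)$ with $f(0)=0$. For $\la=\mu$, expression \eqref{eq:form} vanishes at $w=w_*$ and $\varphi=w_*|f|^2$. Together with $|(w_*f)'|^2=w_*^2|f'|^2+w_*'(w_*|f|^2)'$, this gives
\[
 \ft_\mu[zw_*f]=\int_0^1(zw_*)^2|f'|^2dx .
\]
So we can take $z_1=zw_*$. As $w_*$ is Lipschitz, $dz_1\in X_\bR$.
\end{proof}

The next statement also follows from de~Branges' uniqueness theorem (cf.\ \cite{EK}). The classical Liouville argument gives a short direct proof.

\begin{proposition}\label{prop:uniq}
Two pencils with the same spectra coincide.
\end{proposition}

\begin{proof}
Take $X=M(\bT)$ and mark the objects of the second pencil with a check. By Lemma~\ref{lem:shift} we may use the same $\mu_*$ for both. All zeros of $S$ and $C$ are simple, so by Hadamard's theorem $\check S/S$ and $\check C/C$ have the form $c_1e^{c_2\zeta}$ with real $c_1,c_2$. By \eqref{eq:phase}, $|S|\asymp|\check S|\asymp1$ at the zeros of $C$, and likewise with $S$ and $C$ interchanged. Hence both ratios are constant. Now $C(0)=\check C(0)$ gives $\check C=C$, and Lemma~\ref{lem:U}(iii) gives $\check S=S$.

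The matrix $\Theta=(\psi,u)$ has determinant $C$, and $\Theta(1,\zeta)=\check\Theta(1,\zeta)$. Therefore
\[
 P(x,\zeta):=\Theta\check\Theta^{-1}=U(x,\zeta)U(1,\zeta)^{-1}\check U(1,\zeta)\check U(x,\zeta)^{-1}
\]
is entire in $\zeta$ and bounded in horizontal strips. Its entries have the form $\pm(\psi_i\check u_j-u_i\check\psi_j)/C$, so by Lemma~\ref{lem:U} they are also bounded for large $|\im\zeta|$. Thus $P(x,\zeta)=P(x,0)=I$, whence $\Theta=\check\Theta$ and $H=\check H$.
\end{proof}

\section{Asymptotics of eigenvalues}\label{sec:asy}

Here we relate functions in $\cE(X)$ to their zeros. For discrete measures the first lemma goes back to M.~Krein and B.~Levin \cite[App.~VI]{Le} (see also \cite{Fa}); for absolutely continuous ones see \cite{HM}.

\begin{lemma}\label{lem:prod}
Let $\alpha\in X$ and let $\xi=\hat\alpha$ be real. Then
\[
 F_\xi(\zeta)=\sin\zeta\,\lim_{N\to\infty}\prod_{|n|\le N}\frac{\pi n+\xi_n-\zeta}{\pi n-\zeta}
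\]
belongs to $\cE(X)$, is real on $\bR$, and has precisely the zeros $x_n=\pi n+\xi_n$. Moreover, $e^{i\zeta}F_\xi(\zeta)\to\frac i2e^{i\alpha\{0\}}$ as $\im\zeta\to+\infty$, and
\begin{equation}\label{eq:lower}
 |F_\xi(\zeta)|\ge c_\delta\, e^{|\im\zeta|}\quad\text{if}\quad \inf_n|\re\zeta-x_n|\ge\delta>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell>\|\alpha\|_X$ and let $\im\zeta\ge\ell$. We have
\[
 (\pi n-\zeta)^{-j}=\int_0^\infty g_j(t)e^{-2\pi int}dt,\qquad g_j(t)=\frac{(2i)^jt^{j-1}}{(j-1)!}\,e^{2i\zeta t}.
\]
The periodization of $g_j$ has bounded variation, so its Fourier series converges boundedly to the mean of the one-sided limits. Let $\alpha_j$ be the periodic lift of $\alpha^{*j}$ to $\bR$. With symmetric summation and with $g_1(0)$ replaced by $i$, we get
\[
 \sum_n\xi_n^j(\pi n-\zeta)^{-j}=\int_{[0,\infty)}g_j\,d\alpha_j .
\]
Changing $\zeta$ alters the series with $j=1$ by an absolutely convergent one. Hence the product converges locally uniformly off $\pi\bZ$, and $F_\xi$ is entire with the stated zeros.

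Expanding the logarithm of each factor, we find for $\im\zeta\ge\ell$ that $F_\xi(\zeta)=\sin\zeta\,\exp\int e^{2i\zeta t}d\omega(t)$, where
\[
 \omega=i\alpha\{0\}\delta_0-\sum_{j\ge1}\frac{(-2i)^jt^{j-1}}{j!}\,\alpha_j|_{(0,\infty)} .
\]
The $X$-norm of the part of $\omega$ on $[l,l+1)$ is $O(e^{2l\|\alpha\|_X})$, so $e^{-2\ell t}\omega\in X_\bR$. This gives the limit as $\im\zeta\to+\infty$, and also $|F_\xi(\zeta)|\asymp e^{|\im\zeta|}$ for $|\im\zeta|\ge\ell$. The identity
\[
 \Bigl|\frac{F_\xi(x+iy)}{F_\xi(x+i\ell)}\Bigr|^2=\prod_n\frac{(x-x_n)^2+y^2}{(x-x_n)^2+\ell^2}
\]
extends the upper bound to $|y|\le\ell$ and proves \eqref{eq:lower}.

Finally, $e^{i(x+i\ell)}F_\xi(x+i\ell)=\cF\nu_\ell(x)$ with
\[
 \nu_\ell=\tfrac i2(\delta_0-e^{-2\ell}\delta_1)*\exp(e^{-2\ell t}\omega)\in X_\bR .
\]
By the upper bound and the Paley--Wiener--Schwartz theorem, $\nu_\ell$ is supported in $[0,1]$. Thus $F_\xi=e^{-i\zeta}\cF(e^{2\ell t}\nu_\ell)\in\cE(X)$.
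\end{proof}

Let $F=e^{-i\zeta}\cF\nu\in\cE(X)$. Differentiation of $F$ multiplies $\nu$ by $i(2t-1)$. Hence $|F^{(j)}|\le\|\nu\|$ on $\bR$, and
\begin{equation}\label{eq:der}
 \bigl((-1)^nF^{(j)}(\pi n)\bigr)_{n\in\bZ},\quad j\ge0,\quad\text{is a bounded family in }\widehat X .
\end{equation}
The next lemma is a uniform version of the Arens--Calder\'on implicit function theorem \cite{AC}.

\begin{lemma}\label{lem:impl}
Let $X$ have the Wiener property. For all $A,c>0$ there is $\eps>0$ such that the following holds. Let $F=e^{-i\zeta}\cF\nu\in\cE(X)$ with $\|\nu\|\le A$, and let $\xi$ be a real sequence with $F(\pi n+\xi_n)=0$ and $|F'(\pi n+\xi_n)|\ge c$ for all $n$. If $\|\xi-\eta\|_\infty\le\eps$ for some real $\eta\in\widehat X$, then $\xi\in\widehat X$.
\end{lemma}

\begin{proof}
By \eqref{eq:der} and Taylor's formula, the sequences $f_j=((-1)^nF^{(j)}(\pi n+\eta_n))_n$ form a bounded family in $\widehat X$. If $\eps\le c/(2A)$, then $|f_1|\ge c/2$, so the $g_j=f_j/f_1$ also form a bounded family in $\widehat X$. With $L=2A/c\ge2$ we have $\|g_0\|_\infty\le L\eps$ and $\|g_j\|_\infty\le L$. The sequence $\xi-\eta$ is a fixed point of
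\[
 G(x)=-g_0-\sum_{j\ge2}g_jx^j/j! .
\]

Choose $N$ such that $\|g_j\|_X\le2Lj!$ for $j>N$. The elements $g_0/(2L\eps)$ and $g_j/(2L)$, $2\le j\le N$, have spectral radii at most $\frac12$, so they generate a bounded unital semigroup $\mathcal S$. We use the standard renorming
\[
 \mathcal N(x)=\sup_{s\in\mathcal S}\|sx\|_X,\qquad \|x\|'=\sup\{\mathcal N(xy):\mathcal N(y)\le1\}.
\]
Then $\|\cdot\|'$ is an equivalent algebra norm, $\|x\|_\infty\le\|x\|'\le\|x\|_X$, and $\|s\|'\le1$ on $\mathcal S$. Thus $\|g_0\|'\le2L\eps$ and $\|g_j\|'/j!\le2L$ for all $j\ge2$.

If $\eps$ is small in terms of $L$ alone, $G$ is therefore a contraction of the ball of radius $4L\eps$ into itself, both in $(\widehat X,\|\cdot\|')$ and in $\ell_\infty$. The two fixed points coincide, so $\xi-\eta\in\widehat X$.
\end{proof}

\begin{proposition}\label{prop:direct}
If $X$ has the Wiener property, the spectra of every pencil of class $X$ form an element of $SD(X)$.
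\end{proposition}

\begin{proof}
Only the asymptotics remain to be proved. For $\tau\in[0,1]$, replace $(a,b)$ in \eqref{eq:H} by $(1+\tau(a-1),\tau b)$. This gives normalized Hamiltonians of class $X$ for which \eqref{eq:phase}, and the bound on $\|\nu\|$ from \eqref{eq:dyson}, hold uniformly in $\tau$. In particular, $|S_\tau'|\ge c$ at the zeros of $S_\tau$ and $|C_\tau'|\ge c$ at those of $C_\tau$.

The matrices $V_\tau(0+)$ and $V_\tau(1-)$ are Lipschitz in $\tau$, and so is $Q_\tau$ in total variation. By \eqref{eq:dyson} and \eqref{eq:phase}, the functions $C_\tau+iS_\tau$, $\phi_\tau$ and $\phi_\tau^{-1}$ are Lipschitz in $\tau$, uniformly on $\bR$. Hence the sequences
\[
 \bigl(\phi_\tau^{-1}(\pi n)-\pi n\bigr)_n\quad\text{and}\quad\bigl(\phi_\tau^{-1}(\pi n-\tfrac\pi2)-\pi n\bigr)_n
\]
are Lipschitz paths in $\ell_\infty$. At $\tau=0$ they are constant sequences, so they lie in $\widehat X$. Finitely many applications of Lemma~\ref{lem:impl} lead to $\tau=1$, and \eqref{eq:eig} gives the claim.
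\end{proof}

\section{Truncated convolution operators}\label{sec:conv}

For $k\in M(\bR)$ and a Borel set $I\subset\bR$, define $\sK_I$ on $M(\bR)$ by $\sK_I\nu=(k*\nu)|_I$. If $\spr k<\|k\|$, the powers of $k$ exhibit cancellation, and we must show that it survives truncation. Truncations are contractions in every weighted $L_2$-space, so we look for a weight that detects $\spr k$. The proof adapts the classical argument that the norm of a hyponormal operator equals its spectral radius.

\begin{lemma}\label{lem:weight}
Let $k\in M(\bR)$ and $\theta>\spr k$. There is a finite positive measure $\varpi\ge\delta_0$ such that the operator $Tf(x)=\int f(x+t)\,dk(t)$ has norm at most $\theta$ on $L_2(\varpi)$.
\end{lemma}

\begin{proof}
We may assume $k\ne0$. Choose $M$ with $\|k^{*M}\|<\theta^M$. Write $k=\varphi|k|$ and $k^{*M}=g\,|k|^{*M}$, where $|\varphi|=1$ and $|g|\le1$.

\emph{Step 1: the weight.} A finite Borel partition of $\bR$ gives a decomposition $|k|=\sum_{i=1}^dc_i\nu_i$, where $c_i>0$ and the probability measures $\nu_i$ are the normalized restrictions of $|k|$ to the cells. For $\mathbf i=(i_1,\dots,i_M)$ put $c_{\mathbf i}=c_{i_1}\cdots c_{i_M}$ and $\nu_{\mathbf i}=\nu_{i_1}*\dots*\nu_{i_M}$, and let
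\[
 \Lambda=\sum_{\mathbf i}c_{\mathbf i}\,\|g\|_{L_2(\nu_{\mathbf i})}.
\]
This is the $|k|^{\otimes M}$-integral of the square root of the conditional expectation of $|g(t_1+\dots+t_M)|^2$ with respect to the product partition. Along refining partitions that generate the Borel sets, martingale convergence gives $\Lambda\to\|k^{*M}\|$. We fix a partition and $s\in(0,1)$ with $s^{-M/2}\Lambda<\theta^M$.

For an integer $N\ge2$, put
\[
 w_n=\binom{n+N-1}{n}s^n,\qquad \varpi_i=\sum_{n\ge0}w_n\nu_i^{*n},\qquad\varpi=\varpi_1*\dots*\varpi_d .
\]
Then $\varpi$ is finite and $\varpi\ge\delta_0$. Since
\[
 \frac{w_{n-1}}{w_n}=\frac{n}{s(n+N-1)}\le\frac1s ,
\]
we have $\nu_i*\varpi\le\varpi/s$. By the Cauchy--Schwarz inequality, $T$ is bounded on $L_2(\varpi)$, and
\[
 \int\Bigl|\int f(x+t)g(t)\,d\nu_{\mathbf i}(t)\Bigr|^2d\varpi(x)\le s^{-M}\|g\|^2_{L_2(\nu_{\mathbf i})}\int|f|^2d\varpi .
\]
Taking square roots and summing over $\mathbf i$ with the weights $c_{\mathbf i}$, we get for every $N$
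\begin{equation}\label{eq:TM}
 \|T^M\|\le s^{-M/2}\Lambda<\theta^M .
\end{equation}

\emph{Step 2: an almost normal extension.} Let $\mathcal H_i$ be the space of sequences $F=(F_n)_{n\ge0}$ of symmetric functions $F_n\in L_2(\nu_i^{\otimes n})$, with $\|F\|^2=\sum w_n\|F_n\|^2$. On it define
\[
 (A_iF)_n(t_1,\dots,t_n)=\int F_{n+1}(t_1,\dots,t_n,t)\,\varphi(t)\,d\nu_i(t).
\]
Evaluating $f$ at the sum of all variables embeds $L_2(\varpi)$ isometrically in $\mathcal H_1\otimes\dots\otimes\mathcal H_d$. Under this embedding $T$ is the restriction of $A=\sum c_iA_i$ to an invariant subspace.

Complete $\bar\varphi$ to an orthonormal basis of $L_2(\nu_i)$. The normalized symmetric tensor products of basis vectors form an orthonormal basis of $\mathcal H_i$. Consider such a product of $n$ factors, $j$ of which equal $\bar\varphi$. The operator $A_i$ sends it to the basis vector with one factor $\bar\varphi$ removed, multiplied by
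\[
 \Bigl(\frac jn\cdot\frac{w_{n-1}}{w_n}\Bigr)^{1/2}=\Bigl(\frac{j}{s(n+N-1)}\Bigr)^{1/2},
\]
and to zero if $j=0$. So $A_iA_i^*-A_i^*A_i$ is diagonal, with entries
\[
 \frac1s\Bigl(\frac{j+1}{n+N}-\frac j{n+N-1}\Bigr)\le\frac1{sN}.
\]
The $A_i$ act on different tensor factors. Hence $AA^*\le A^*A+\eps I$ with $\eps=\|k\|^2/(sN)$.

\emph{Step 3: the norm of $T$.} For $f\in L_2(\varpi)$, Step 2 gives
\[
 \|Tf\|^4\le\|A^*Tf\|^2\|f\|^2\le\bigl(\|T^2f\|^2+\eps\|Tf\|^2\bigr)\|f\|^2 .
\]
Thus the ratios $\|T^{j+1}f\|^2/\|T^jf\|^2$ decrease by at most $\eps$ at each step. Suppose that $M\eps<\theta^2$ and $\|Tf\|>\theta\|f\|$ for some $f$. Then $\|T^M\|\ge(\theta^2-M\eps)^{M/2}$, which contradicts \eqref{eq:TM} once $N$ is large.
\end{proof}

For a bounded Borel function $f$ we have $\int f\,d(\sK_I^m\delta_0)=((T\mathbf 1_I)^mf)(0)$. As $\varpi\ge\delta_0$, the modulus of this number is at most $\theta^m\|\varpi\|^{1/2}\sup|f|$. Translating $I$ gives the same bound for every $\delta_y$, and integrating in $y$ gives it for every measure. Therefore
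\begin{equation}\label{eq:decay}
 \|\sK_I^m\nu\|\le K\theta^m\|\nu\|,\qquad m\ge0,
\end{equation}
with $K$ independent of $I$.

We also need an estimate in which the interval varies with the path. A \emph{path} is a point $(t_1,\dots,t_m)\in\bR^m$; its positions are $s_0=0$ and $s_j=t_1+\dots+t_j$. Restrict $k^{\otimes m}$ to the paths with $\max_js_j-\min_js_j\le1$, and let $\Xi_m$ be the image of this restriction under the map to $(\min_js_j,\max_js_j,s_m)$.

\begin{lemma}\label{lem:range}
If $\spr k<1$, then $\sum_m\|\Xi_m\|<\infty$.
\end{lemma}

\begin{proof}
Take $\theta<1$ in \eqref{eq:decay}. A \emph{state} is a pair $(I,y)$, where $I$ is a compact interval of length at most $1$, possibly a point, and $y$ is an endpoint of $I$. Let $L_m((I,y),\cdot)$ be the image of
\[
 (k*\sK_I^{m-1}\delta_y)|_{\bR\setminus I}
\]
under $y'\mapsto(\operatorname{conv}(I\cup\{y'\}),y')$, with intervals longer than $1$ discarded. It describes the paths from $y$ that first leave $I$ at step $m$. Its total variation is at most $\|k\|K\theta^{m-1}$, so $L=\sum_{m\ge1}|L_m|$ is a positive kernel of mass at most some $K_1$.

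Cut each path at the times when the convex hull of its positions grows, and estimate the last piece by \eqref{eq:decay}. This gives
\begin{equation}\label{eq:cut}
 \sum_m\|\Xi_m\|\le\frac K{1-\theta}\sum_{n\ge0}(L^n1)(\{0\},0).
\end{equation}

Choose $M$ so that $\sum_{m>M}|L_m|$ has mass at most $\frac14$. Let $\omega$ be the image of $\sum_{m=1}^M|k|^{*m}$ under $t\mapsto|t|$. Choose points $0=x_0<\dots<x_d=1$ with
\[
 \omega\bigl((x_{l-1},x_l)\bigr)+\omega\bigl((0,x_l-x_{l-1})\bigr)\le\tfrac14,\qquad l=1,\dots,d;
\]
any sufficiently fine partition containing the large atoms of $\omega$ in $[0,1]$ will do. Call the points $x_l$ and the open intervals between them \emph{cells}.

Each transition strictly increases the length of $I$. Write $L=L'+L''$, where $L'$ consists of the transitions whose old and new lengths lie in one cell, necessarily some $(x_{l-1},x_l)$. For such a transition, $|y'-y|$ is either the increment of the length or the new length, according to the side on which the path exits. Hence $L'1\le\frac14+\frac14$.

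A product containing more than $2d$ factors $L''$ vanishes. With $G=\sum_{n\ge0}(L')^n$, we therefore have $G1\le2$ and
\[
 \sum_nL^n1=\sum_{j=0}^{2d}G(L''G)^j1\le\sum_{j=0}^{2d}2(2K_1)^j .
\]
By \eqref{eq:cut} the lemma follows.
\end{proof}

For $m\ge1$ define a measure on $(0,1]$ by
\begin{equation}\label{eq:kappa}
 \varkappa_m(E)=k^{\otimes m}\{\,s_m\in E,\ \ 0<s_j<s_m\text{ for }0<j<m\,\}.
\end{equation}

\begin{proposition}\label{prop:kappa}
Let $X$ have the Wiener property, $k\in X_\bR$, and $\sup_\bR|\cF k|<1$. Then \eqref{eq:decay} holds with some $\theta<1$, and $\sum_m|\varkappa_m|\in X_\bR$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:line} gives $\spr k<1$, and the first claim follows. Let $\rho_m$ be the image of $|\Xi_m|$ under projection to the last coordinate. Then $\rho_m\le|k|^{*m}$, so $\rho_m\in X_\bR$.

The minimum, maximum and endpoint of a concatenation of two paths are functions of the corresponding triples of its parts. If the whole path has range at most $1$, so do both parts. Hence $\rho_{m+n}\le\rho_m*\rho_n$.

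By Lemma~\ref{lem:range}, $\|\rho_M\|<1$ for some $M\ge1$. By Lemma~\ref{lem:line}, the spectral radius of $\rho_M$ in $X_\bR$ is then less than $1$. Thus
\[
 \sum_{m\ge0}\rho_m\le\Bigl(\sum_{m<M}\rho_m\Bigr)*\sum_{j\ge0}\rho_M^{*j}\in X_\bR .
\]
For $m\ge2$, the conditions in \eqref{eq:kappa} depend only on $t_1$, on $t_m$, and on the triple of $(t_2,\dots,t_{m-1})$, and they force that path to have range at most $1$. Therefore $|\varkappa_m|\le|k|*\rho_{m-2}*|k|$. Since also $|\varkappa_1|\le|k|$, solidity completes the proof.
\end{proof}

\section{Reconstruction of the pencils}\label{sec:rec}

We first recover a Hamiltonian from its characteristic functions.

\begin{proposition}\label{prop:exist}
Let $X$ have the Wiener property. Let $S,C\in\cE(X)$ be real on $\bR$, with $S(0)=0$, $C(0)=1$, and
\begin{equation}\label{eq:HB}
 \bigl|e^{i\zeta}\bigl(C(\zeta)-iS(\zeta)\bigr)\bigr|\ge c\qquad\text{for }\im\zeta\ge0 .
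\end{equation}
Then there is a Hamiltonian of class $X$ for which the solution of \eqref{eq:can} with $u(0)=(0,1)\tp$ satisfies $u(1,\zeta)=(S(\zeta),C(\zeta))\tp$.
\end{proposition}

\begin{proof}
\emph{Step 1: the convolution equations.} Write $e^{i\zeta}(C-iS)=\cF\nu$ with $\nu\in X_\bR$ supported in $[0,1]$. By \eqref{eq:HB} and Lemma~\ref{lem:line}, $\nu\{0\}\ne0$ and $\nu$ is invertible in $X_\bR$. The function $1/\cF\nu$ is bounded and analytic in the upper half-plane, so $\nu^{-1}$ is supported in $[0,\infty)$. For small $\eps>0$ put
\begin{equation}\label{eq:k}
 \sigma=\eps(\nu*\tilde\nu)^{-1},\qquad k=\delta_0-\sigma .
\end{equation}
Then $\tilde\sigma=\sigma$ and $c\le\cF\sigma\le1$ on $\bR$, so Proposition~\ref{prop:kappa} applies to $k$. For $x\in(0,1]$ define
\[
 \Phi_x=\sum_{m\ge0}\sK_{(0,x]}^m\delta_0,\qquad
 \Phi_{x-}=\sum_{m\ge0}\sK_{(0,x)}^m\delta_0,\qquad
 \Psi_x=\sum_{m\ge0}\sK_{(0,x]}^m\delta_x .
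\]
By \eqref{eq:decay}, $I-\sK_{(0,x]}$ is invertible. Hence $\Phi_x$ is the only measure on $[0,x]$ with unit atom at $0$ such that $\sigma*\Phi_x=0$ on $(0,x]$. Likewise, $\Psi_x$ is the only measure on $(0,x]$ with $\sigma*\Psi_x=\delta_x$ on $(0,x]$. Since $\sigma*\nu=\eps\tilde\nu^{-1}$ vanishes on $(0,\infty)$, we obtain
\begin{equation}\label{eq:end}
 \Phi_1=\nu/\nu\{0\}.
\end{equation}

\emph{Step 2: dependence on $x$.} The measure $\Phi_x^\#=\delta_x*\tilde\Phi_{x-}$ lives on $(0,x]$ and has unit atom at $x$. Moreover, $\sigma*\Phi_x^\#=\delta_x*(\sigma*\Phi_{x-})^\sim$ vanishes on $(0,x)$. So $\Phi^\#_x$ is a multiple of $\Psi_x$, and comparing atoms at $x$ gives $\Psi_x=\Psi_x\{x\}\,\Phi_x^\#$. The function $x\mapsto\Psi_x\{x\}$ is bounded and Borel. Hence the measure
\begin{equation}\label{eq:gamma}
 \gamma(dx)=\Psi_x\{x\}\sum_{m\ge1}\varkappa_m(dx)
\end{equation}
on $(0,1]$ belongs to $X_\bR$.

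The measure $\Phi_x-\delta_0$ is a sum over the paths with $s_1,\dots,s_m\in(0,x]$, $m\ge1$. Cut such a path where it first attains its maximum $y$. The first piece is of the type \eqref{eq:kappa}, and the second starts at $y$ and stays in $(0,y]$. All sums converge absolutely by Proposition~\ref{prop:kappa}, so
\begin{equation}\label{eq:krein}
 \Phi_x=\delta_0+\int_{(0,x]}\Phi_y^\#\,\gamma(dy).
\end{equation}
The same argument gives $\Phi_{x-}$ with integration over $(0,x)$.

Next we show that $|\gamma\{x\}|<1$. Consider the Hermitian form
\[
 \langle\eta,\eta'\rangle=(\sigma*\eta*\tilde\eta')\{0\}=\sum_t(\sigma*\eta)\{t\}\,\overline{\eta'\{t\}}
\]
on $M(\bR)$. It is the mean value of $\cF\sigma\,\cF\eta\,\overline{\cF\eta'}$ over $\bR$. Hence $\langle\eta,\eta\rangle\ge c\sum_t|\eta\{t\}|^2$ and $\langle\Phi_x^\#,\Phi_x^\#\rangle=\langle\Phi_{x-},\Phi_{x-}\rangle$. Also $\langle\Phi_x,\Phi_x^\#\rangle=0$. From $\Phi_{x-}=\Phi_x-\gamma\{x\}\Phi_x^\#$ we get
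\[
 (1-|\gamma\{x\}|^2)\,\langle\Phi_{x-},\Phi_{x-}\rangle=\langle\Phi_x,\Phi_x\rangle>0 ,
\]
as required.

\emph{Step 3: the Hamiltonian.} For real $\zeta$ put $E(x,\zeta)=e^{-i\zeta x}\cF\Phi_x(\zeta)$. By \eqref{eq:krein},
\[
 dE=-i\zeta E\,dx+\overline{E(x-)}\,\gamma(dx),\qquad E(0)=1 .
\]
Write $E=Y_2-iY_1$ with real $Y=(Y_1,Y_2)\tp$. Then
\begin{equation}\label{eq:dirac}
 dY=\zeta JY\,dx+\Gamma(dx)Y(x-),\qquad
 \Gamma=\begin{pmatrix}-\re\gamma&-\im\gamma\\-\im\gamma&\re\gamma\end{pmatrix}.
\end{equation}
By \eqref{eq:end}, $Y(1,\zeta)=R\,(S,C)\tp$, where the real matrix $R$ represents multiplication by $1/\nu\{0\}$. In particular, $\det R>0$.

Let $W$ solve $dW=\Gamma(dx)W(x-)$ with $W(0)=I$. Since $\tr\Gamma=0$, Step 2 gives
\[
 \det W(x)=\prod_{y\le x}(1-|\gamma\{y\}|^2)\ge c>0 .
\]
Put
\begin{equation}\label{eq:Hrec}
 Z(x)=W(x)W(1)^{-1}R,\qquad H=Z\tp Z/\det Z .
\end{equation}
Then $H$ is positive definite, $\det H=1$, and $|dH|\le K|\gamma|$. So $H$ is a Hamiltonian of class $X$. Moreover, $Z^{-1}JZ=JH$.

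Let $u$ solve \eqref{eq:can} with $u(0)=Z(0)^{-1}(0,1)\tp$. Then $Zu$ solves \eqref{eq:dirac} with the same initial value as $Y$. Hence $Zu=Y$ and $u(1,\zeta)=(S,C)\tp$, first for real $\zeta$ and then for all $\zeta$. At $\zeta=0$ the solution $u$ is constant, so $u(0)=(S(0),C(0))\tp=(0,1)\tp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(c). By Propositions~\ref{prop:direct} and~\ref{prop:uniq}, the map takes values in $SD(X)$ and is injective.

Let $(\bla,\bmu)\in SD(X)$. Choose $\mu_*\in(\mu_0,\mu_1)$ and put $\la_0=\mu_*$. Since $X$ contains $\delta_0$ and Lebesgue measure, the sequences
\begin{equation}\label{eq:xi}
 \xi_n=\la_n-\mu_*-\pi n,\qquad \eta_n=\mu_n-\mu_*-\pi n,\qquad n\in\bZ,
\end{equation}
belong to $\widehat X$. Set $S=F_\xi/F_\eta(0)$ and $C=F_\eta/F_\eta(0)$. With $\la=\mu_*+\zeta$,
\[
 \frac{S(\zeta)}{C(\zeta)}=\lim_{N\to\infty}\prod_{|n|\le N}\frac{\la_n-\la}{\mu_n-\la}.
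\]
For $\im\la>0$, the argument of the finite product is the total angle subtended at $\la$ by the disjoint intervals $[\mu_n,\la_n]$, so it lies in $(0,\pi)$. Thus $\im(S\bar C)\ge0$, and
\[
 |C-iS|^2\ge|C|^2+|S|^2\qquad\text{for }\im\zeta\ge0 .
\]
The zero sets of $S$ and $C$ are a positive distance apart, so \eqref{eq:lower} yields \eqref{eq:HB}.

Take $H$ from Proposition~\ref{prop:exist}. Replacing $(H_{11},H_{22})$ by $(H_{11}/c_0,c_0H_{22})$ with $c_0>0$ multiplies $S$ by $c_0$ and leaves $C$ unchanged. We can therefore normalize $H$. The corresponding pencil is of class $X$ and has the spectra $\bla$ and $\bmu$.

Put $\Delta=\beta\{0\}-\alpha\{0\}$. By Lemma~\ref{lem:prod}, $F_\eta/F_\xi\to\sin\Delta-i\cos\Delta$ as $\im\zeta\to+\infty$. By Lemma~\ref{lem:U}(iii), this limit is a positive multiple of $2p\{1\}-i$. Hence $2p\{1\}=\tan\Delta$.

(c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). Let $\alpha\in X$ with $\inf_n|\hat\alpha(n)|>0$. Put $g=\eps|\hat\alpha|^2\in\widehat X$, with $\eps>0$ so small that $g_n\le1$. It suffices to invert $g$ in $\widehat X$.

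The sequences $\la_n=\pi n$ and $\mu_n=\pi n-g_n$ form an element of $SD(X)$. By (b) they are the spectra of a pencil of class $X$, and by Lemma~\ref{lem:shift} we may take $\mu_*=0$. Then $S(\pi n)=0$ for all $n\in\bZ$, so $\det U=1$ gives $D(\pi n)C(\pi n)=1$. Expanding the equality $C(\pi n-g_n)=0$ at $\pi n$, we find
\[
 (-1)^nC(\pi n)=g_nf_n,\qquad f_n=\sum_{j\ge1}\frac{(-g_n)^{j-1}}{j!}\,(-1)^nC^{(j)}(\pi n).
\]
By Lemma~\ref{lem:U}(ii) and \eqref{eq:der}, both $(f_n)$ and $((-1)^nD(\pi n))$ lie in $\widehat X$. Their product is $1/g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Uniqueness is Proposition~\ref{prop:uniq}. By the Wiener--Pitt theorem (\cite{WP}; see \cite[\S5.3]{Ru}), there is a measure on $\bT$ that is not invertible in $M(\bT)$ although its Fourier coefficients are bounded away from zero. So (a), and with it (b), fails for $X=M(\bT)$. Every pencil is of this class, and the claim follows.
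\end{proof}

\section{Reconstructing algorithm}\label{sec:alg}

Let $X$ have the Wiener property and let $(\bla,\bmu)\in SD(X)$. The pencil is found as follows.
\begin{enumerate}
\item Choose $\la_0=\mu_*\in(\mu_0,\mu_1)$. Form the sequences \eqref{eq:xi} and the functions $S=F_\xi/F_\eta(0)$ and $C=F_\eta/F_\eta(0)$.
\item Find the measure $k$ with $\cF k=1-\eps/(S^2+C^2)$, as in \eqref{eq:k}.
\item Compute $\gamma$ from \eqref{eq:kappa} and \eqref{eq:gamma}.
\item Compute $H$ from \eqref{eq:Hrec} and normalize it.
\item Put $a=1/H_{22}$, taken left-continuous, and $b=H_{12}/H_{22}$, extended by zero for $x\ge1$. Then $z=\sqrt a$ and $dp=\mu_*dx+db/(2a)$. If $z\in W_2^1(0,1)$ and $p\{1\}=0$, the potential $r$ is given by \eqref{eq:r}.
\end{enumerate}

Theorem~\ref{thm:all} shows that interlacing and asymptotics do not describe the spectra for arbitrary finite measures, and we give no substitute description for that class. The construction does yield a sufficient condition. For $X=M(\bT)$, the existence proof uses the Wiener property only to invert $\nu$ and to obtain $\spr k<1$, because $\sum\rho_m$ is then finite by Lemma~\ref{lem:range}. Both facts hold for small $\eps$ if the spectrum of $\nu*\tilde\nu$ in $M(\bR)$ lies in the open right half-plane. Every element of $SD(M(\bT))$ with this property is therefore the pair of spectra of a unique pencil.

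\end{document}
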